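# Logarithmic growth of fluctuations and the threshold shift at the supercritical bifurcation to electroconvection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive nonperturbative results for the noisy amplitude equations of oblique traveling waves in planar electroconvection. They hold uniformly in the sample size and for arbitrary group velocities. For noise strength $F$, coupling $g$, and bandwidth $\Lambda$, the onset lies at $\epsilon_c=(\kappa F/4\pi)\ln(\Lambda^2/gF)+O(gF)$, where $\kappa$ is an explicit sum of cubic coefficients. Up to onset the mean-square amplitude is $(F/\pi)\ln[1+\Lambda^2/(|\epsilon-\epsilon_c|+gF)]+O(F)$. It follows no power law, and the critical region has width $O(gF)$ rather than the earlier estimate $F^{2/3}$. With quintic saturation the shift remains small even at a tricritical point. For the nematic I52 the estimated shift is 10 to 300 times smaller than reported. Effective exponents and apparent shifts like the measured ones arise already in two-dimensional linear theory.

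---

A fluid driven toward a pattern-forming instability amplifies its own thermal noise [1]. Well below threshold the fluctuations are independent of each other, and linear theory (LT) applies. Closer to threshold they interact. For Rayleigh-Bénard convection, where the critical wave vectors fill a circle, Swift and Hohenberg predicted that the interaction makes the transition discontinuous [2]. Evidence for this was later found in a near-critical fluid [3].

In electroconvection (EC) of a planar nematic the critical wave vectors are isolated points, and the fluctuations are strong enough to be imaged [4,5]. Scherer, Ahlers, Hörner, and Rehberg [6] measured the mean-square director angle $\langle\theta^2\rangle$ in I52. On approach to onset its exponent changed from $1/2$ to about $0.22$. A single-mode measurement in Merck Phase V (MPV) gave a change from $1$ to about $1/2$. The onset in I52 was up to 3.5% above the threshold extrapolated from below, and this shift seemed to diverge at a tricritical point. They suggested interactions as the cause and noted that a theory was lacking. Further anomalies were reported in Refs. [7,8], and Ref. [8] estimated the width of the critical region as the $2/3$ power of the noise strength.

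Formal one-loop theory gives a logarithmic shift in two dimensions, as is well known for equilibrium systems [9]. Renormalization-group methods have been applied to a single complex amplitude [10]. The closest rigorous work is that of Shen, Zhu, and Zhu [11], who bounded the error of perturbation theory for the real $\phi^4$ model in the plane. They use its Gibbs measure, and traveling waves have none. For the noisy complex Ginzburg-Landau equation, well-posedness and ergodicity have been studied on a fixed torus [12]. We know of no earlier proof that locates the onset of this non-potential system in a large sample.

We report such a proof for the four coupled waves of EC. It gives the structure factor below onset with an error bound, the mean square through onset, and the threshold shift. The onset is confined from both sides, without any assumption about the pattern above it, which may be chaotic. A separate argument covers the tricritical point. These statements are theorems about the amplitude equations. The comparison with experiment, summarized in Tab. I, is an order-of-magnitude estimate.

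**TABLE I.** Reported shift $\Delta\epsilon=1-V_{\rm c,mf}^2/V_c^2$ for I52 and our estimate $\epsilon_c$. The conductivity $\sigma$, the slope $S_1$ of $\langle\theta^2\rangle$ above onset, and the voltages are from Ref. [6].

| $10^9\sigma$ ($\Omega^{-1}{\rm m}^{-1}$) | $1/S_1$ (rad$^{-2}$) | $10^4\Delta\epsilon$ | $10^4\epsilon_c$ |
|---|---|---|---|
| 5.16 | 1.77 | 345 | 1.2 |
| 6.36 | 3.87 | 189 | 2.4 |
| 7.76 | 7.63 | 145 | 4.3 |
| 9.51 | 9.17 | 65 | 5.2 |

We use the standard equations for the left- and right-traveling zig and zag waves [13], with noise added:

$$\partial_tA_j=(\epsilon-H_j)A_j-\Pi_jN_j(A)+\eta_j,\qquad j=1,\dots,4. \tag{1}$$

Here $\epsilon$ is the reduced distance from the noise-free threshold, and the sample is a periodic square of side $L$. The amplitude $A_j$ contains the Fourier modes with $k\cdot D_jk\le\Lambda^2$, and $\Pi_j$ projects onto them. The operator $H_j$ multiplies mode $k$ by $k\cdot D_jk+i(v_j\cdot k+k\cdot B_jk)$, with real $v_j$ and $B_j$. The positive definite matrices $D_j$ are related by reflections in the axes, and the unit of length is chosen so that $\det D_j=1$. The $\eta_j$ are projections of independent complex white noises with covariance $2F\delta(x-x')\delta(t-t')$. The nonlinearity is

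$$N_1=(g_0|A_1|^2+g_1|A_2|^2+g_2|A_3|^2+g_3|A_4|^2)A_1+g_4A_2\bar A_3A_4 ,$$

with complex $g_i$. The other $N_j$ follow by reflection. We put $g=\max|g_i|$, and take "supercritical" to mean that for some $b>0$

$${\rm Re}\,\bar A\cdot N(A)\ge bg|A|^4\qquad\text{for all }A\in\mathbb C^4 . \tag{2}$$

Equation (1) is a finite system with nondegenerate noise and a dissipative drift. It therefore has a unique stationary state, which is translation invariant and has finite moments. Brackets denote averages in that state. The structure factor is $S_j(k)=L^2\langle|A_{j,k}|^2\rangle$, and the total power is $P=\langle|A|^2\rangle=L^{-2}\sum_{j,k}S_j(k)$. We normalize $A$ so that $P=\langle\theta^2\rangle$.

In LT at $\epsilon=-r$, each wave has the variance [14]

$$n(r)=\frac1{L^2}\sum_k\frac F{r+k\cdot D_jk}=\frac F{4\pi}\ln\Big(1+\frac{\Lambda^2}r\Big)+O(F)\qquad(L^2r\ge1). \tag{3}$$

We define $\tilde\kappa=2g_0+g_1+g_2+g_3$ and $\kappa={\rm Re}\,\tilde\kappa$. Averaging (2) over independent complex Gaussians of equal variance gives $5bg\le\kappa\le5g$. The positive constants $c$, $C$, $X$, and those implied by $O(\cdot)$, depend only on $b$, $D_j$, and $B_j$. They do not depend on $L$, $F$, $g$, $\Lambda$, or $v_j$. Our main results are the following.

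**(I)** *Let $L^2r\ge1$ and $\epsilon=\kappa n(r)-r$. Then*

$$\frac1{L^2}\sum_{j,k}\Big|S_j(k)-\frac F{r+k\cdot D_jk}\Big|\le CF\Big(\frac{gF}r\Big)^2 . \tag{4}$$

**(II)** *Let $L^{-2}\le gF\le\Lambda^2$. Define*

$$\epsilon_c=\kappa\,n(gF)=\frac{\kappa F}{4\pi}\ln\frac{\Lambda^2}{gF}+O(gF),\qquad P_c=4n(gF),\qquad \zeta=\frac{\epsilon-\epsilon_c}{gF}. \tag{5}$$

*There is a constant $X$ such that*

$$P=\frac F\pi\ln\Big(1+\frac{\Lambda^2}{|\epsilon-\epsilon_c|+gF}\Big)+O(F)\qquad\text{for }\zeta\le X, \tag{6}$$

$$cF\sqrt\zeta\le P-P_c\le CF\zeta\qquad\text{for }X\le\zeta\le\Lambda^2/(2gF). \tag{7}$$

Thus the excess $(P-P_c)/F$ is bounded above for $\zeta\le X$ and then grows without bound. In this sense the onset lies at $\epsilon_c$, with an uncertainty $O(gF)$ that is smaller than the shift by a logarithm.

To prove these statements we fix $r\ge L^{-2}$ and measure lengths in units of $r^{-1/2}$, times in units of $1/r$, and amplitudes in units of $\sqrt F$. Then $L\ge1$, the noise strength is one, and the cubic coefficients are at most

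$$u=gF/r .$$

We write $R=N-\tilde\kappa nA$ with $n=n(r)$, and absorb the frequency $n\,{\rm Im}\,\tilde\kappa$ into $H$. With $\mu=(\epsilon-\kappa n)/r$, evaluated in the original units, Eq. (1) becomes

$$\partial_tA=(\mu-H)A-\Pi R+\eta .$$

Following Da Prato and Debussche [15] we split $A=Z+Y$. Here $Z$ is the stationary Gaussian solution of $\partial_tZ=-(1+H)Z+\eta$ with the same noise. Then

$$\partial_tY=-(1+H)Y+(\mu+1)(Y+Z)-\Pi R . \tag{8}$$

The term subtracted from $N$ removes exactly the self-contractions of $Z$. Hence each $R_j$ is a finite sum of terms $M_aW_{3-a}$, $0\le a\le3$, with coefficients of size at most $Cu$. Here $M_a$ is a monomial of degree $a$ in the components of $Y$ and $\bar Y$, and $W_d$ is a Wick-ordered monomial of degree $d$ in those of $Z$ and $\bar Z$. The terms with $a=3$ add up to $N(Y)$. With $\lambda_j(k)=1+k\cdot D_jk$ we set

$$m=\langle|Y|^2\rangle,\qquad \|Y\|^2=\sum_{j,k}\lambda_j(k)\langle|Y_{j,k}|^2\rangle,\qquad E=\|Y\|^2+u\langle|Y|^4\rangle .$$

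Since $L^{-2}\sum_k\lambda_j^{-2}\le C$, the Cauchy-Schwarz inequality gives

$$|\langle\bar Z\cdot Y\rangle|\le C\sqrt E,\qquad\text{and so}\qquad |P-4n-m|\le C\sqrt E . \tag{9}$$

The first tool is a bound on mixed averages that does not grow with $L$ or $\Lambda$. Let $W$ be a Wick monomial of degree at most three in jointly Gaussian homogeneous fields with spectra at most $C/(1+k^2)$. Let $\psi$ be any random field, jointly homogeneous with these fields and $Y$, with $|\psi|+|\nabla\psi|\le1$. We claim that $|\langle\psi W\rangle|\le C$, and that for $a=1,2,3$ and $s=(4-a)/3$

$$u\,|\langle\psi M_aW\rangle|\le Cu\,\langle|Y|^4\rangle^{1-s}\|Y\|^s\le Cu^sE^{1-s/2}. \tag{10}$$

To see this, let $G_t=e^{t\nabla^2}$ with $t\le1$. By Wick's theorem the covariance of $W$ is a sum of products of at most three two-point functions. By the Hausdorff-Young inequality each of these is bounded in $L^p(dx)$ for every finite $p\ge2$. For nonconstant $W$ the covariance is therefore bounded in $L^6(dx)$. The periodic kernel of $G_{2t}$ has $L^{6/5}$ norm at most $Ct^{-1/6}$, so $\langle|G_tW|^2\rangle\le Ct^{-1/6}$. For constant $W$ this is trivial. A Wick polynomial $w$ of degree $d$ obeys $\langle|w|^p\rangle^{1/p}\le(p-1)^{d/2}\langle|w|^2\rangle^{1/2}$ for $p\ge2$ [16]. Thus

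$$\langle|G_tW|^{2/s}\rangle^{s/2}\le Ct^{-1/12}. \tag{11}$$

Now write

$$W=G_1W+\sum_{t=1/2,\,1/4,\dots}(1-G_t)G_tW ,$$

and move $1-G_t$ onto $\psi M_a$ by homogeneity. This produces an average of $\psi M_a-(\psi M_a)_h$ over Gaussian translations $h$ of size $\sqrt t$. Because $a-s=4(1-s)$,

$$|\psi M_a-(\psi M_a)_h|\le C(|Y|+|Y_h|)^{4(1-s)}\big(|Y-Y_h|+|h||Y|\big)^s .$$

We use $\langle|Y-Y_h|^2\rangle\le C|h|^2\|Y\|^2$, Eq. (11), and Hölder's inequality with exponents $1/(1-s)$, $2/s$, $2/s$. The term at scale $t$ is then at most $Ct^{s/2-1/12}\langle|Y|^4\rangle^{1-s}\|Y\|^s$. The sum converges because $s\ge1/3$. The term $G_1W$ is bounded in the same way, using $|M_a|\le|Y|^{4(1-s)}|Y|^s$. This proves (10). The same decomposition with $|\psi-\psi_h|\le|h|$ gives $|\langle\psi W\rangle|\le C$.

We next use the stationarity of $\langle|Y|^2\rangle$, as in the energy estimates of Refs. [11,17]. Group velocities and dispersion drop out of this balance, and Eq. (8) gives

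$$\|Y\|^2+{\rm Re}\langle\bar Y\cdot R\rangle=(\mu+1)\big(m+{\rm Re}\langle\bar Y\cdot Z\rangle\big).$$

By (2), the part of ${\rm Re}\langle\bar Y\cdot R\rangle$ that is free of $Z$ is at least $bu\langle|Y|^4\rangle$. Every other part is covered by (10), and $u^sE^{1-s/2}\le\delta E+C_\delta u^2$ for any $\delta>0$. With (9) we obtain

$$E\le C\big(u^2+|\mu+1|\,m+|\mu+1|^2\big). \tag{12}$$

Since $um^2\le E$, it follows that

$$E\le Cu^2\quad(\mu=-1),\qquad E\le C_X(u^2+1+1/u)\quad(|\mu|\le X). \tag{13}$$

For result (I) we have $\mu=-1$. Let $\chi_j(k)$ be the sign of the difference in (4). In scaled units the left side of (4) is at most $m+2|\langle\overline{\chi Z}\cdot Y\rangle|$, and $m\le Cu^2$. Stationarity of $\langle\bar Z_{j,k}Y_{j,k}\rangle$ gives

$$2\lambda_j(k)\langle\bar Z_{j,k}Y_{j,k}\rangle=-\langle\bar Z_{j,k}R_{j,k}\rangle ,$$

because the frequencies of the two factors cancel. Therefore $\langle\overline{\chi Z}\cdot Y\rangle=-\langle\bar\Phi\cdot R\rangle$, where $\Phi=\chi Z/(2\lambda)$ is Gaussian.

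The terms of $R$ with $a=0$ do not contribute, since Wick polynomials of degrees one and three are orthogonal. For $a\ge1$, the product $\bar\Phi_jW_{3-a}$ is a sum of Wick monomials of degree at most three. Their coefficients are bounded, because the covariances of $\Phi$ with $Z$ are at most $L^{-2}\sum_k\lambda_j^{-2}$. By (10) and (13) each such term is at most $Cu^sE^{1-s/2}\le Cu^2$. This proves (I).

The second tool shows that the fluctuations cannot remain small above $\epsilon_c$. Unstable modes stay bounded only if the nonlinearity cancels the noise that they receive. We express this by integrating those modes backward from the future, as in the Lyapunov-Perron construction of stable manifolds.

Take $\mu=1$, and suppose that $r\le\Lambda^2$ in the original units. Let $\varphi(k)\in[0,1]$ be smooth, equal to one for $k\cdot D_1k\le1/4$, and zero for $k\cdot D_1k\ge1/2$. The operator $T_t=\varphi\,e^{-t(1-H_1)}$ has norm at most $e^{-t/2}$, so $T_tA_1(t)\to0$ in mean square. Integrating the time derivative of $T_tA_1(t)$ gives

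$$T_0A_1(0)+\int_0^\infty T_t\eta_1\,dt=\int_0^\infty T_tR_1(t)\,dt . \tag{14}$$

The noise integral is a centered Gaussian, independent of $A_1(0)$. Its variance is at least $L^{-2}$ times the number of modes with $k\cdot D_1k\le1/4$, and hence at least $c$. Adding an independent variable to a symmetric one cannot lower its mean modulus. Thus

$$\int_0^\infty\langle|T_tR_1|\rangle\,dt\ge c .$$

Apart from a phase and a translation, $T_t$ has the symbol $\varphi\exp[-t+t\,k\cdot(D_1+iB_1)k]$. This has compact support, and its derivatives up to second order are at most $C(1+t)^2e^{-t/2}$. By Plancherel's theorem, the kernel of $T_t$ and its gradient obey the same bound in $L^1$, whatever $v_1$ is. Periodization does not increase these norms.

We write $|T_tR_1|=\xi\,T_tR_1$ with $|\xi|\le1$ and move $T_t$ onto $\xi$. This gives $\langle|T_tR_1|\rangle\le C(1+t)^2e^{-t/2}\sup_\psi|\langle\psi R_1\rangle|$, and therefore

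$$\sup_{|\psi|+|\nabla\psi|\le1}|\langle\psi R_1\rangle|\ge c . \tag{15}$$

The particular form of $R$ played no role in this step.

We now bound the left side of (15) from above. For $a=0,1,2$ we use the first tool. For $a=3$ we use $u\langle|Y|^3\rangle\le u\,m^{1/2}\langle|Y|^4\rangle^{1/2}\le\sqrt u\,E$. The result is

$$c\le C\big[u+u\sqrt E+(uE)^{2/3}+\sqrt u\,E\big].$$

For $u$ below some constant $u_0$ this forces $E\ge cu^{-1/2}$. After decreasing $u_0$ if necessary, Eq. (12) gives $m\ge cE$, and the error in (9) is at most $m/2$. Together with (13) this yields, in the original units,

$$cFu^{-1/2}\le P-4n(r)\le CF/u\qquad\text{for }\epsilon=\kappa n(r)+r,\quad u\le u_0 . \tag{16}$$

Since $\|Y\|^2\le Cm$, at least half of $m$ lies in a peak of width $O(\sqrt r)$ about the critical wave vectors.

Result (II) follows by choosing $r$. For $r=gF/u\ge gF$, Eq. (3) gives

$$0\le n(gF)-n(r)\le CF\,[1+\ln(1/u)]. \tag{17}$$

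For $\zeta\le-1$ we solve $\epsilon=\kappa n(r)-r$ for $r\ge gF$. Then $1/u\le|\zeta|\le C/u$ by (17), and (6) follows from (3) and (4).

For $|\zeta|\le X$ we take $r=gF$, so that $u=1$ and $\mu=\zeta$. Equations (9) and (13) give $P=P_c+O(F)$, which again is (6).

For $\zeta\ge X$ with $X$ large, Eq. (17) and continuity provide a solution of $\epsilon=\kappa n(r)+r$ with $\zeta\le1/u\le2\zeta$. It has $u\le u_0$ and $r\le\Lambda^2$. The logarithm in (17) is small compared with $u^{-1/2}$, so (16) gives (7). This completes the proof.

The constants above deteriorate as $b\to0$, so the tricritical point needs its own argument. There we add a saturating term $q|A|^4A$ to $N$, and require of the cubic part only that (2) hold with $b=0$. Its imaginary parts need not vanish.

**(III)** *Fix $q,g,\Lambda>0$ and $0<\alpha<2/3$. Let $F\to0$ with $L^2\ge F^{-\alpha}$. Then the ratio $P/[4n(F^\alpha)]$ tends to one at $\epsilon=-F^\alpha$, and to infinity at $\epsilon=+F^\alpha$. The limits are uniform in $L$, in $v_j$, and in all such cubic coefficients with $|g_i|\le g$.*

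The passage from linear fluctuations to convection therefore occurs within $|\epsilon|\le F^\alpha$, however close the system is to the tricritical point.

For the proof we use the original units, and let the constants depend on the fixed parameters as well. Put $r=F^\alpha$, let $Z$ be the LT field at $\epsilon=-r$ with the same noise, and set $Y=A-Z$. Then $\langle|Z|^p\rangle\le C_p[F\ln(1/F)]^{p/2}$. Stationarity of $\langle|Y|^2\rangle$ gives

$$r\langle|Y|^2\rangle+q\langle|A|^6\rangle\le(\epsilon+r)\,{\rm Re}\langle\bar Y\cdot A\rangle+\langle|Z||N|\rangle ,$$

where $|N|\le2g|A|^3+q|A|^5$.

The event $|A|\le2|Z|$ contributes $O(F^2\ln^2F)=o(rF)$ to the last average. On its complement, $|A|\le2|Y|$ and $q|Z||A|^5\le q|A|^6/2$. Young's inequality with weights $\frac34-\frac3{2p}$, $\frac14+\frac1{2p}$, and $\frac1p$ gives

$$2g|Z||A|^3\le\frac r8|A|^2+\frac q4|A|^6+C_p\,r^{3/2}\big(|Z|/r^{3/4}\big)^p .$$

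Because $\alpha<2/3$, the mean of the last term is $o(rF)$ for large $p$. Hence

$$\frac r2\langle|Y|^2\rangle+\frac q4\langle|A|^6\rangle\le(\epsilon+r)\,{\rm Re}\langle\bar Y\cdot A\rangle+o(rF). \tag{18}$$

At $\epsilon=-r$ this gives $\langle|Y|^2\rangle=o(F)$, which proves the first limit.

At $\epsilon=+r$ we use $2r|Y||A|\le r|Y|^2/2+2r|A|^2$ and find $\langle|A|^6\rangle\le Cr(P+F)$. Equation (15) applies with $N$ in place of $R$, and gives $\langle|N|\rangle\ge cr\sqrt F$. By Hölder's inequality,

$$\langle|N|\rangle\le2gP^{3/4}\langle|A|^6\rangle^{1/4}+qP^{1/4}\langle|A|^6\rangle^{3/4}\le Cr^{1/4}(P+F).$$

Thus $P+F\ge cF^{1/2+3\alpha/4}$. This greatly exceeds $F\ln(1/F)$, which proves the second limit.

We turn to the measurements. The law $\langle\theta^2\rangle=\theta_0^2|\epsilon|^{-1/2}$, used as LT in Refs. [5,6], belongs to one dimension or to a circle of critical wave vectors. For isolated peaks in two dimensions LT gives the logarithm (3), whose local exponent is

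$$\gamma_{\rm eff}=\frac w{(1+w)\ln(1+w)},\qquad w=\Lambda^2/|\epsilon| . \tag{19}$$

This equals $1/2$ at $w\simeq3.9$ and $0.22$ at $w\simeq90$, and it falls slowly to zero.

A straight-line extrapolation of $P^{-2}$ also produces a spurious shift. The tangent at $\epsilon<0$ vanishes at $\epsilon\,[1-1/(2\gamma_{\rm eff})]$, which is below the true threshold whenever $\gamma_{\rm eff}>1/2$.

As an illustration we choose $\Lambda^2=0.4$ and use the fitting ranges given in Ref. [6] for $\sigma=7.76\times10^{-9}\,\Omega^{-1}{\rm m}^{-1}$. The chord of $P^{-2}$ across $0.084\le|\epsilon|\le0.317$ gives an apparent shift of $0.02$, compared with the reported $0.0145$. The mean exponent across $4.9\times10^{-4}\le|\epsilon|\le7.4\times10^{-3}$ is $0.19$, compared with $0.22$. One parameter thus roughly reproduces both numbers, with no interaction at all. This is not a fit to the data, and the experimental power was obtained from fits to the peaks [5] rather than with a sharp cutoff.

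The single-mode exponents have a similar linear interpretation. A filter that is sharp in one direction of $k$ and has reduced half-width $K$ in the other measures

$$\int_{-K}^K\frac{dk}{|\epsilon|+k^2}=\frac2{\sqrt{|\epsilon|}}\arctan\frac K{\sqrt{|\epsilon|}} .$$

The exponent changes from exactly $1$ to exactly $1/2$, as was seen in MPV. We have not established that the filter used there had this shape.

To estimate the true shift we match the slope of the chord to $\theta_0$, which gives $F/\pi\simeq2.25\,\theta_0^2\simeq7\times10^{-6}\ {\rm rad}^2$. The cubic coefficients were not measured separately, so we set $g=\kappa/4=1/S_1$. The leading term of (5) then gives the last column of Tab. I. It is 10 to 300 times below the reported shift, and it decreases as $\sigma$ approaches the tricritical value. To reach the reported values, $\kappa/4$ would have to exceed the measured $1/S_1$ by similar factors.

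Several questions remain open. We have not computed the constants, and we do not decide whether a sharp singularity occurs inside the window of width $O(gF)$. The lower bound in (7) is weaker than the linear growth that one expects. We do not explain the dependence of the reported shift on $\sigma$, or the saturation of the decay rates near $|\epsilon|\simeq0.02$ in Ref. [8]. These may involve slow modes or sample inhomogeneities that Eq. (1) omits.

In summary, we proved for the noisy amplitude equations of EC that the mean square grows logarithmically and levels off at a threshold shifted by $(\kappa F/4\pi)\ln(\Lambda^2/gF)$. The self-consistent Gaussian description is accurate until the distance from that threshold is of order $gF$, and the shift does not diverge at a tricritical point. Within this model $0.22$ cannot be an asymptotic exponent of the total power. A direct test would be to plot that power, integrated over a fixed band, against the logarithm of the distance from onset. Equation (6) predicts a straight line of slope $-F/\pi$ over the range $gF\ll\epsilon_c-\epsilon\ll\Lambda^2$.

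---

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] J. Swift and P. C. Hohenberg, Phys. Rev. A **15**, 319 (1977).

[3] J. Oh and G. Ahlers, Phys. Rev. Lett. **91**, 094501 (2003).

[4] I. Rehberg *et al.*, Phys. Rev. Lett. **67**, 596 (1991).

[5] U. Bisang and G. Ahlers, Phys. Rev. Lett. **80**, 3061 (1998).

[6] M. A. Scherer, G. Ahlers, F. Hörner, and I. Rehberg, Phys. Rev. Lett. **85**, 3754 (2000).

[7] M. A. Scherer and G. Ahlers, Phys. Rev. E **65**, 051101 (2002).

[8] X.-L. Qiu and G. Ahlers, Phys. Rev. Lett. **94**, 087802 (2005).

[9] See, for instance, N. Prokof'ev, O. Ruebenacker, and B. Svistunov, Phys. Rev. Lett. **87**, 270402 (2001). The form of the self-consistent (Hartree) approximation and the two-dimensional Ginzburg criterion are standard. Our contribution is the error bounds and the two-sided location of the onset without a potential.

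[10] U. C. Täuber and S. Diehl, Phys. Rev. X **4**, 021010 (2014).

[11] H. Shen, R. Zhu, and X. Zhu, arXiv:2108.11312. Their Theorem 1.2 is the counterpart of (I) for the real potential model, in a different norm.

[12] W. J. Trenberth, arXiv:1911.09246; T. Matsuda, arXiv:2003.01569; H. Chen, Y. Chen, and Y. Liu, arXiv:2408.11568.

[13] H. Riecke, M. Silber, and L. Kramer, Phys. Rev. E **49**, 4100 (1994); M. Treiber and L. Kramer, Phys. Rev. E **58**, 1973 (1998). We take Eq. (1) as the model and do not derive it from the electrohydrodynamic equations.

[14] The summand in (3) is a superposition of indicator functions of the ellipses $k\cdot D_jk\le\tau$. Each contains $L^2\tau/4\pi+O(L\sqrt\tau+1)$ wave vectors. The sum therefore differs from the integral by $O[F/(L\sqrt r)+F/(L^2r)]$.

[15] G. Da Prato and A. Debussche, Ann. Probab. **31**, 1900 (2003).

[16] E. Nelson, J. Funct. Anal. **12**, 211 (1973).

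[17] J.-C. Mourrat and H. Weber, Ann. Probab. **45**, 2398 (2017).
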